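\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\pD}{\partial\mathbb{D}}

\title[Ancient Ricci Flows on Surfaces with Boundary]{A Short Proof of the Classification of Positively Curved Ancient Ricci Flows on Surfaces with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bang, Chen and Du that there is exactly one positively curved ancient Ricci flow on a compact surface whose boundary has a given constant positive geodesic curvature. The flow is rotationally symmetric, emerges from the flat disk, and shrinks to a round half-point. Existence and the forward limit come from one gradient bound, the backward limit from the argument principle, and uniqueness and symmetry from one $L^2$ inequality. The assumption of bounded diameter turns out to be unnecessary.
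\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blow-up limits of geometric flows are ancient, that is, defined for all sufficiently negative times, and this is the main reason for classifying ancient solutions. For the Ricci flow on closed surfaces the classification is due to Daskalopoulos, Hamilton and \v{S}e\v{s}um \cite{DHS12}. For mean curvature flow with free boundary, Bourni and Langford \cite{BL23,BL25} classified the convex ancient solutions in the ball; see also Bourni and Franz \cite{BF26}. The Ricci flow on surfaces with prescribed boundary geodesic curvature was studied forward in time by Cortissoz \cite{Co05} and by Cortissoz and Murcia \cite{CoMu19}. Its positively curved ancient solutions were recently classified by Bang, Chen and Du \cite{BCD26}.

We work in their setting. Let $M$ be a compact connected surface with nonempty boundary, fix $k>0$, and consider smooth solutions of
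\begin{equation}\label{RF}
\begin{cases}
\partial_t g=-R_g\,g,\quad R_g\ge 0 &\text{on } M\times(-\infty,T),\\
k_g=k &\text{on }\partial M\times(-\infty,T).
\end{cases}
\end{equation}
Here $R_g$ is the scalar curvature, $k_g$ is the geodesic curvature of the boundary, and $T$ is the maximal time of existence.

\subsection{Main results}
The following is \cite[Theorem 1.1]{BCD26}, with bounded diameter as a conclusion rather than a hypothesis.

\begin{theorem}\label{main}
Up to a translation in time and a time-independent diffeomorphism, \eqref{RF} has exactly one solution with $R_g>0$. It is a rotationally symmetric flow on the disk, with uniformly bounded diameter and $T<\infty$. As $t\to-\infty$, $g(t)$ converges smoothly to the flat disk of radius $1/k$. As $t\to T$, $g(t)/(2(T-t))$ converges smoothly to the unit round hemisphere.
\end{theorem}

\begin{corollary}\label{cor}
The only other solution of \eqref{RF} is the static flat disk of radius $1/k$.
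\end{corollary}

The theorem follows from Propositions \ref{existence}, \ref{backward} and \ref{uniqueness}. Each rests on one observation.

First, write a flow that starts from a spherical cap as $w^{-2}g_S$, where $g_S$ is the round hemisphere metric. A quadratic barrier shows that $w$ oscillates by at most $2$ at every time. The area formula then determines $w$ up to a bounded error, which gives both the ancient solution and its forward limit.

Second, replace each time slice of an arbitrary ancient solution by the flat metric with the same boundary values. At very negative times, the developing map of this metric is close to an automorphism of the disk. This identifies the backward limit and fixes the conformal gauge.

Third, near the flat disk a difference of two conformal factors is controlled by its mean, which is proportional to the difference of the areas. Hence two solutions coincide once their areas agree at one early time. Symmetry is not used here, so it follows from uniqueness.

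The proof in \cite{BCD26} uses Cheeger--Gromov compactness, point picking, a \L ojasiewicz--Simon inequality, a reflection argument, sharp asymptotics in terms of Robin eigenfunctions, and the convergence theorem of \cite{CoMu19}. We need none of these. Beyond classical surface theory and complex analysis, we quote only the three standard parabolic facts in Section \ref{prelim}. We do not recover the sharp backward asymptotics of \cite{BCD26}, which are not part of the theorem.

Several ingredients come from earlier work. Taking a limit of old solutions follows \cite{BL23,BCD26}. From \cite{BCD26} we also take the variable $w$, the spherical caps (used there as barriers), the device of reading a radial derivative as a function on $\mathbb S^4_+$, and the deduction that total curvature decays from an area bound. Comparison with a constant curvature metric having the same boundary values is the method of Hang and Wang \cite{HW09}; see \cite{St23} for a stability version. Da Lio, Martinazzi and Rivi\`ere \cite{DMR15} classify the static solutions through their developing maps. Inequality \eqref{cone} is a cone condition of the kind used for inertial manifolds \cite[\S2.7]{Ze14}. For related uniqueness theorems for flows leaving an unstable equilibrium, see \cite{CM22} and \cite[\S5]{CCMS24}.

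\subsection{Outline of the paper}
Section \ref{prelim} records the equations and the behavior of area. Section \ref{construction} constructs the ancient solution and finds its forward limit. Section \ref{backsec} finds the backward limit of an arbitrary ancient solution. Section \ref{uniqsec} proves uniqueness and completes the proofs of the main results.

\section{Preliminaries}\label{prelim}

Replacing $g(t)$ by $k^2g(t/k^2)$, we assume from now on that $k=1$. Let $K=R_g/2$, and let $A(t)$ and $L(t)$ be the area and the boundary length. By Gauss--Bonnet, $2\pi\chi(M)=\int K\,dA+L>0$, so $M$ is a disk. The flow preserves the conformal class. Uniformizing one time slice, we may therefore take $M=\cD\subset\mathbb C$ and write
\[
g=u\,|dx|^2=w^{-2}g_S,\qquad g_S=\frac{4|dx|^2}{(1+r^2)^2},\qquad r=|x|.
\]
The flow equation takes the two equivalent forms
\begin{align}
u_t&=\Delta\log u=-2Ku, & \partial_r\log u&=2(\sqrt u-1)\ \text{ on }\pD,\label{ueq}\\
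w_t&=w^2\Delta_Sw-w|\nabla w|_S^2+w^3=Kw, & \partial_\nu w&=-1\ \text{ on }\pD.\label{weq}
\end{align}
Here $\nu$ is the outward unit normal of $g_S$. Operators and integrals are Euclidean unless indicated otherwise.

We use the following standard facts; see \cite{LSU68,Li96}, and also \cite[\S1]{CoMu19} for (P1).

\begin{enumerate}
\item[(P1)] Smooth positive initial data satisfying the boundary condition generate a unique maximal solution of \eqref{weq}. It is $C^{2+\alpha,1+\alpha/2}$ up to the initial time and smooth afterwards.
\item[(P2)] Let $w$ solve the equation in \eqref{weq} with $\partial_\nu w=-\lambda$ for a constant $\lambda\in[0,1]$. If $\Lambda^{-1}\le w\le\Lambda$ on $\cD\times[t_0-\tau,t_0]$, then each derivative of $w$ at time $t_0$ is bounded in terms of $\Lambda$, $\tau$ and its order. In particular, a solution continues as long as $w$ and $1/w$ stay bounded.
\item[(P3)] Sub- and supersolutions of \eqref{weq} that are ordered initially remain ordered.
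\end{enumerate}
Fact (P2) is the De Giorgi--Nash--Moser estimate followed by Schauder estimates, since $w^{-2}$ solves a uniformly parabolic equation in divergence form with bounded conormal derivative. Fact (P3) is the linear maximum principle with the homogeneous Neumann condition.

The function $w_t=Kw$ also solves a linear parabolic equation with the homogeneous Neumann condition. If $K\ge0$ and $K$ vanishes at some point at time $t_0$, then the strong maximum principle and Hopf's lemma give $w_t\equiv0$ for $t\le t_0$, and (P1) gives the same for later times. Thus
\begin{equation}\label{dichotomy}
\text{a solution of \eqref{RF} is either static or has $K>0$ everywhere.}
\end{equation}

\begin{lemma}[Area and length]\label{area}
Along a solution of \eqref{ueq} with $K\ge0$, the function $\delta:=2\pi-L=\int K\,dA$ is nonnegative and nondecreasing, and
\[
A'=-2\delta,\qquad A\le L/2\le\pi .
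\]
\end{lemma}

\begin{proof}
The two expressions for $\delta$ agree by Gauss--Bonnet. Since $u_t=-2Ku\le0$, the length $L$ is nonincreasing and $A'=-2\delta$. The bound $A\le L/2$ is the Heintze--Karcher inequality \cite{HK78}, whose proof we recall. Every point lies on a shortest geodesic from the boundary. Along such a geodesic, the Jacobian $J(s)\geq 0$ of the normal exponential map satisfies $J''=-KJ\le0$, $J(0)=1$ and $J'(0)=-1$. Hence $0\le J\le1-s$, and $A\le L\int_0^1(1-s)\,ds$.
\end{proof}

\section{Construction of the ancient solution}\label{construction}

\subsection{Old solutions}
Let $y=(1-r^2)/(1+r^2)\in[0,1]$ be the height function on the hemisphere. For rotationally symmetric $w=w(y,t)$, the problem \eqref{weq} reads
\begin{equation}\label{radial}
w_t=w^2\big[(1-y^2)w_{yy}-2yw_y\big]-(1-y^2)ww_y^2+w^3,\qquad w_y(0,t)=1.
\end{equation}
For $c>1$, the function $c+y$ satisfies the boundary condition and describes a spherical cap with $K=c^2-1$ and area $2\pi/(c(c+1))$. Let $w_c$ be the maximal solution with this initial value. It is rotationally symmetric by uniqueness. We translate time so that the initial time is $0$ for now.

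\begin{lemma}[Gradient bound]\label{gradient}
The solution $w=w_c$ satisfies $w\ge1$, $K\ge0$ and $0\le w_y\le2$.
\end{lemma}

\begin{proof}
The cap is a stationary subsolution, so $w(\cdot,s)\ge c+y$ for all $s\ge0$. Applying (P3) again gives $w(\cdot,t+s)\ge w(\cdot,t)$. Hence $w\geq1$ and $Kw=w_t\ge0$.

Differentiating \eqref{radial}, we find that $p=w_y$ satisfies
\begin{equation}\label{peq}
p_t=w^2(\mathcal Lp+p)-2ywp^2-(1-y^2)p^3,\qquad \mathcal L=(1-y^2)\partial_y^2-4y\,\partial_y,
\end{equation}
with $p=1$ at $t=0$ and at $y=0$. In terms of the colatitude $\psi$, we have $y=\cos\psi$ and $p=-w_\psi/\sin\psi$. So $p$ is continuous up to $t=0$, and is a smooth even function of $\psi$ for $t>0$. We regard it as a function on the hemisphere $\mathbb S^4_+$, where $\mathcal L$ is the Laplacian and $y=1$ is an interior point.

Reading \eqref{peq} as a linear equation for $p$, the maximum principle gives $p\ge0$. Consequently $p_t\le w^2(\mathcal Lp+p)$. On $[0,1]$ the polynomial $P=1+\frac32y-\frac12y^2$ satisfies
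\[
1\le P\le 2,\qquad \mathcal LP+P=-\tfrac92\,y(1-y)\le0 .
\]
By the maximum principle, $p\le P\le2$.
\end{proof}

\begin{lemma}[Lifespan and size]\label{size}
The lifespan $T_c$ of $w_c$ is finite, and $T_c\to\infty$ as $c\downarrow1$. After translating the interval of existence to $[-T_c,0)$,
\begin{equation}\label{profile}
\big|w_c-(-2t)^{-1/2}\big|\le3 .
\end{equation}
\end{lemma}

\begin{proof}
The initial value of $\delta$ is positive, so by Lemma \ref{area} the area decreases at least linearly. Thus $T_c<\infty$, and we make the stated translation. Let $\beta(t)\ge1$ be the boundary value of $w_c$. It is nondecreasing, and Lemma \ref{gradient} gives $\beta\le w_c\le\beta+2$. Therefore
\[
L=\frac{2\pi}{\beta},\qquad \frac{2\pi}{(\beta+2)^2}\le A\le\frac{2\pi}{\beta^2}.
\]
By (P2), $\beta\to\infty$ as $t\to0$, so $A\to0$. Integrating $A'=-4\pi(1-1/\beta)$ from $t$ to $0$ gives
\[
4\pi|t|\,\big(1-1/\beta(t)\big)\le A(t)\le4\pi|t|.
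\]
Comparing the two pairs of bounds for $A$, we obtain
\[
(\beta-1)^2\le\beta(\beta-1)\le\frac1{2|t|}\le(\beta+2)^2,
\]
which implies \eqref{profile}.

Finally, Lemma \ref{area} gives $(\pi-A)'=2(2\pi-L)\le4(\pi-A)$. Integrating over $[-T_c,0)$,
\[
\pi\le e^{4T_c}\Big(\pi-\frac{2\pi}{c(c+1)}\Big),
\]
so $T_c\to\infty$ as $c\downarrow1$.
\end{proof}

\subsection{The ancient solution and its forward limit}

\begin{proposition}[Existence]\label{existence}
There is a rotationally symmetric solution $g_*$ of \eqref{RF} on $\cD\times(-\infty,0)$ with $K>0$ and diameter at most $\pi$, such that $g_*(t)/(-2t)\to g_S$ smoothly as $t\to0$.
\end{proposition}

\begin{proof}
We have $1\le w_c\le3+(-2t)^{-1/2}$ on $[-T_c,0)$. By (P2) and Arzel\`a--Ascoli, along some sequence $c\downarrow1$ the $w_c$ converge smoothly on compact subsets of $\cD\times(-\infty,0)$. The limit $w$ is a rotationally symmetric solution with $w\ge1$ and $K\ge0$, and it satisfies \eqref{profile}. In particular it is not static, so $K>0$ by \eqref{dichotomy}. Since $g_*=w^{-2}g_S\le g_S$, the diameter is at most $\pi$.

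For small $\lambda>0$, the function $w^\lambda(\cdot,s)=\lambda w(\cdot,\lambda^2s)$ solves the equation in \eqref{weq} with $\partial_\nu w^\lambda=-\lambda$, and $|w^\lambda-(-2s)^{-1/2}|\le3\lambda$. By (P2) on $[-1,-\frac12]$ and interpolation, $w^\lambda(\cdot,-\frac12)\to1$ smoothly as $\lambda\to0$. Taking $\lambda=\sqrt{-2t}$ gives the forward limit.
\end{proof}

\section{The flat disk as backward limit}\label{backsec}

\begin{proposition}[Backward limit]\label{backward}
Let $u|dx|^2$ be any solution of \eqref{RF} on $\cD$. After pulling back by a fixed conformal automorphism of the disk, $u\le1$ at all times and $u\to1$ in $C^\infty(\cD)$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{area}, $A$ is bounded and $A'=-2\delta$ with $\delta\geq0$ nondecreasing. Hence $\delta\to0$ as $t\to-\infty$.

Put $\phi=\frac12\log u$, and let $h(\cdot,t)$ be the harmonic function equal to $\phi(\cdot,t)$ on $\pD$. Both $\phi$ and $h$ are nonincreasing in $t$. Since $-\Delta\phi=Ku\ge0$, we have $h\le\phi$, and therefore
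\begin{equation}\label{hbdry}
1+h_r\ge1+\phi_r=e^h\qquad\text{on }\pD .
\end{equation}

\emph{Step 1: choosing the gauge.} Fix $t$ with $\delta<1$, and let $h^*$ be a harmonic conjugate of $h$. On $\pD$ define $N(e^{i\theta})=e^{i(\theta+h^*)}$. Let $F$ be the holomorphic function with $F'=e^{h+ih^*}$ and $F(1)=N(1)$; it is smooth on $\cD$. On $\pD$ we have $F_\theta=ie^hN$ and, by the Cauchy--Riemann equations, $N_\theta=i(1+h_r)N$. By \eqref{hbdry},
\[
\max_{\pD}|F-N|\le\int_{\pD}|F_\theta-N_\theta|=\int_{\pD}(1+h_r-e^h)=2\pi-L=\delta .
\]
Since $|N|=1$ and $N$ has winding number one, the argument principle shows that $F$ has exactly one zero, counted with multiplicity. Thus $F=B_tU_t$, where $B_t$ is an automorphism of $\bD$ and $U_t$ is holomorphic without zeros. We have $1-\delta\le|U_t|\le1+\delta$ on $\pD$, and hence on $\bD$.

Now let $t\to-\infty$. Then $\log|U_t|\to0$ uniformly, so $U_t'\to0$ locally uniformly. The $B_t'$ are locally uniformly bounded and $e^h=|B_t'U_t+B_tU_t'|$, so
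\[
e^{h}-|B_t'|\to0\qquad\text{locally uniformly in }\bD .
\]
As $h(0,t)$ does not decrease when $t\to-\infty$, the numbers $|B_t'(0)|$ stay away from zero. So the zeros of the $B_t$ stay in a compact subset of $\bD$, and a sequence $B_{t_j}$ with $t_j\to-\infty$ converges to an automorphism $B$. By monotonicity, $h\uparrow\log|B'|$ locally uniformly as $t\to-\infty$.

Use $B$ as the new coordinate. This subtracts the harmonic function $\log|B'|$ from both $\phi$ and $h$, and \eqref{hbdry} remains valid. We now have $h\le0$, and $h\to0$ locally uniformly in $\bD$.

\emph{Step 2: the upper bound.} Green's identity gives
\[
\int_\bD(\phi-h)=\int_\bD\frac{1-r^2}4\,(-\Delta\phi)\le\frac\delta4 .
\]
For $s<t$ we have $\max\{\phi(\cdot,t),0\}\le\phi(\cdot,s)-h(\cdot,s)$. Integrating and letting $s\to-\infty$ shows that $\phi\le0$.

\emph{Step 3: convergence up to the boundary.} The harmonic function $1+rh_r$ is positive on $\pD$ by \eqref{hbdry}, hence on $\cD$. So $h+\log r$ increases along rays, and for every $\rho\in(0,1)$,
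\[
0\ge\phi\ge h\ge\min_{r\le\rho}h+\log\rho\qquad\text{on }\cD .
\]
Letting $t\to-\infty$ and then $\rho\to1$ shows that $\phi\to0$ uniformly. By (P2) and interpolation, the convergence is smooth.
\end{proof}

We call a solution \emph{normalized} if it is written in the gauge of Proposition \ref{backward}.

\begin{lemma}[Exponential decay]\label{decay}
A normalized solution satisfies $\int_\bD(1-u)\le Ce^t$ for some constant $C$ and all sufficiently negative $t$.
\end{lemma}

\begin{proof}
The function $-\log u$ is subharmonic, so its circular means increase with $r$. Also $-\log s\le2(1-s)$ for $s\in[\frac12,1]$. Hence, for $t$ so negative that $u\ge\frac14$,
\[
\pi-A=\int_\bD(1-u)\le\int_\bD(-\log u)\le\int_{\pD}(-\log\sqrt u)\le2\int_{\pD}(1-\sqrt u)=2\delta .
\]
Since $2\delta=(\pi-A)'$, the function $e^{-t}(\pi-A)$ is nondecreasing for these $t$.
\end{proof}

\section{Uniqueness and rotational symmetry}\label{uniqsec}

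The linearization of \eqref{ueq} at $u=1$ is the heat equation with boundary condition $\partial_rv=v$. Its quadratic form is
\[
Q(\eta)=\int_\bD|\nabla\eta|^2-\int_{\pD}\eta^2 .
\]

\begin{lemma}[Trace inequalities]\label{trace}
If $\eta\in C^\infty(\cD)$ and $\int_\bD\eta=0$, then
\[
Q(\eta)\ge0,\qquad \int_\bD|\nabla\eta|^2\le2Q(\eta)+8\int_\bD\eta^2 .
\]
\end{lemma}

\begin{proof}
Write $\eta=f(r)+\zeta$, where $\zeta$ has mean zero on every circle about the origin. Then $Q(\eta)=Q(f)+Q(\zeta)$ and $\zeta(0)=0$. Wirtinger's inequality on circles gives
\[
\int_\bD|\nabla\zeta|^2\ge\iint\Big(r\zeta_r^2+\frac{\zeta^2}r\Big)dr\,d\theta\ge\iint2\zeta\zeta_r\,dr\,d\theta=\int_{\pD}\zeta^2 .
\]
Since $\int_0^1rf\,dr=0$, we have $f(1)=\int_0^1r^2f'\,dr$. By Cauchy--Schwarz, $f(1)^2\le\frac14\int_0^1r(f')^2\,dr$. Thus $Q(\eta)\geq0$. The second inequality follows from
\[
\int_{\pD}\eta^2=\int_\bD\operatorname{div}(\eta^2x)\le4\int_\bD\eta^2+\frac12\int_\bD|\nabla\eta|^2 .\qedhere
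\]
\end{proof}

\begin{proposition}[Uniqueness]\label{uniqueness}
Any two normalized solutions $u_1,u_2$ with $K>0$ agree after a translation in time.
\end{proposition}

\begin{proof}
Set
\[
v=u_1-u_2,\qquad a=\int_0^1\frac{ds}{su_1+(1-s)u_2},\qquad b=\frac2{\sqrt{u_1}+\sqrt{u_2}} .
\]
Then $\log u_1-\log u_2=av$, and \eqref{ueq} gives
\begin{equation}\label{veq}
v_t=\Delta(av)\ \text{ in }\bD,\qquad\partial_r(av)=bv\ \text{ on }\pD .
\end{equation}
Both areas are strictly decreasing and tend to $\pi$ as $t\to-\infty$. Translate the two solutions in time so that they have the same area at $t=0$. By Proposition \ref{backward}, if this common area is chosen close enough to $\pi$, then
\[
|a-1|,\ |\nabla a|,\ |b-1|\le\epsilon:=\tfrac1{100}\qquad\text{for all }t\le0 .
\]

Write $v=m(t)+\eta$ with $\int_\bD\eta=0$. Then $\pi m$ is the difference of the areas, so $m(0)=0$. Define
\[
E(t)=\int_\bD\eta^2-\pi m^2 .
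\]
By \eqref{veq}, and because $(\eta-m)v=\eta^2-m^2$,
\begin{align*}
\tfrac12E'=\int_\bD(\eta-m)v_t
&=-\int_\bD\nabla\eta\cdot\nabla(av)+\int_{\pD}b\,(\eta^2-m^2)\\
&=-Q(\eta)-2\pi m^2+\mathcal R,
\end{align*}
where
\[
\mathcal R=-\int_\bD(a-1)|\nabla\eta|^2-\int_\bD v\,\nabla a\cdot\nabla\eta+\int_{\pD}(b-1)(\eta^2-m^2).
\]
Using $\int_\bD v^2=\int_\bD\eta^2+\pi m^2$ and the two inequalities of Lemma \ref{trace} in turn, we get for $t\le0$
\[
|\mathcal R|\le\epsilon\Big(\frac52\int_\bD|\nabla\eta|^2+\frac12\int_\bD\eta^2+\frac52\pi m^2\Big)\le\frac14\Big(Q(\eta)+\int_\bD\eta^2+\pi m^2\Big).
\]
Since $Q(\eta)\ge0$, it follows that $\frac12E'\le\frac14\int_\bD\eta^2-\frac74\pi m^2$, that is,
\begin{equation}\label{cone}
E'\le\tfrac12E-3\pi m^2\qquad\text{for }t\le0 .
\end{equation}

On the other hand, $0<u_i\le1$, so Lemma \ref{decay} gives
\[
|E|\le\int_\bD v^2\le\int_\bD(1-u_1)+\int_\bD(1-u_2)=O(e^t)\qquad\text{as }t\to-\infty .
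\]
Multiplying \eqref{cone} by $e^{-t/2}$ and integrating from $-\infty$, we obtain
\[
e^{-t/2}E(t)+3\pi\int_{-\infty}^te^{-s/2}m(s)^2\,ds\le0\qquad\text{for all }t\le0 .
\]
Since $m(0)=0$, we have $E(0)\ge0$, so the case $t=0$ forces $m\equiv0$ on $(-\infty,0]$. The same inequality then reads $\int_\bD\eta^2\le0$ for all $t\le0$. Thus $u_1=u_2$ for $t\le0$, and for all later times by (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The flow $g_*$ of Proposition \ref{existence} is positively curved and rotationally symmetric, has bounded diameter, and has the stated forward limit. It has the stated backward limit by Proposition \ref{backward}.

Let $g$ be any solution of \eqref{RF}. By Proposition \ref{backward}, both $g$ and $g_*$ can be normalized by time-independent diffeomorphisms. If $g$ is static, it equals its backward limit, the flat unit disk. Otherwise $K>0$ by \eqref{dichotomy}, and Proposition \ref{uniqueness} shows that $g$ is a time translate of $g_*$. Undoing the scaling of Section \ref{prelim} gives the result for every $k>0$.
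\end{proof}

\end{document}
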